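# Flows on metric graphs: necessary and sufficient conditions for generation under non-local boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engel and Kramar Fijavž proved that a transport operator on a finite, possibly non-compact metric graph generates a $C_0$-semigroup on $L^p$ if a boundary matrix $\mathcal R_0$ is invertible. For $1<p<\infty$ and a strictly larger class of boundary conditions, we replace this sufficient condition by an explicit necessary and sufficient one. We also characterize generation for every boundary operator when $p=2$, and for every boundary measure when $p=1$. Invertibility of $\mathcal R_0$ turns out to be equivalent to generation that survives all bounded perturbations of the boundary condition. For the other values of $p$, the unrestricted problem is shown to contain the Fourier multiplier problem.

## 1. Introduction

### 1.1. Known results

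Engel and Kramar Fijavž [EK] consider
$$G=c(\cdot)\tfrac d{ds},\qquad D(G)=\{f\in W^{1,p}:\Phi f=0\}$$
on $X=L^p(\mathbb R_+,\mathbb C^\ell)\times L^p([0,1],\mathbb C^m)$, $1\le p<\infty$. On each factor $c=q\operatorname{diag}(c_j)q^{-1}$. Here $q$ is Lipschitz, $q^{\pm1}$ are bounded, and each $c_j$ is real and of constant sign, with $c_j^{\pm1}$ bounded. We keep these hypotheses. The operator $\Phi$ takes values in $\mathbb C^n$, where $n\ge1$ is $m$ plus the number of outgoing half-lines.

The best previous results known to me are the following.

* If $\Phi$ is given by finite measures and $\det\mathcal R_0\ne0$, then $G$ is a generator [EK, Thm. 2.4, Lemma 2.14]. The converse holds for endpoint conditions plus a bounded functional [EK, Cor. 2.18]. This extends [JMZ, JW].
* In Hilbert space, Gubreev [G] characterized the generating boundary functionals on $L^2(0,1)$. Gubreev and Latushkin [GL] used matrix Muckenhoupt weights to give criteria for finite-rank resolvent perturbations of generators with empty spectrum. That hypothesis excludes graphs with half-lines.
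* For scalar equations it has long been known that a power singularity can replace an atom at the endpoint. See Burns, Herdman and Stech [BHS] for neutral equations, and the related work of Sedletskii [S1, S2] on mean-periodic extension in $L^p$.

### 1.2. Normal form

Substitute $f=qg$. In the $j$-th component use the coordinate $x=-\int_{s_0}^sdr/c_j(r)$, where $s_0$ is the inflow endpoint of a bounded edge, and $s_0=0$ on a half-line. As in [EK], this is an isomorphism of the $L^p$, $W^{1,p}$ and $C_0$ spaces. It transforms $G$ into $-d/dx$ plus a bounded operator.

Generation and the Kreiss condition (K) below are invariant under similarity and bounded perturbation. We therefore assume
$$X=\bigoplus_{j=1}^dL^p(I_j),\qquad Gf=-f',\qquad D(G)=\ker\Phi .$$
Here $I_j=(0,\ell_j)$ with $0<\ell_j\le\infty$ for $j\le n$, and $I_j=(-\infty,0)$ for $j>n$.

We allow **any** bounded $\Phi:\bigoplus W^{1,p}(I_j)\to\mathbb C^n$. The formula $\langle\mu,F\rangle=\Phi(F|_I)$, with $F|_I=(F_j|_{I_j})_j$, defines an $n\times d$ matrix $\mu$ with entries in $W^{-1,p'}:=W^{1,p}(\mathbb R)^*$. A superscript $o$ denotes the first $n$ columns or components. The *characteristic matrix* is
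$$\Delta(\lambda)=\langle\mu^o,e^{-\lambda x}\rangle,\qquad\operatorname{Re}\lambda>0 .$$
In [EK], $\mu$ is a finite measure, and $\mathcal R_0=\mu^o(\{0\})$ up to the signs and order of the columns.

We write $\hat u$ for the Laplace transform, $\mathcal Fu(\xi)=\int e^{-i\xi t}u(t)\,dt$, $\check u(t)=u(-t)$, and $\mathbb C_\omega=\{\operatorname{Re}\lambda\ge\omega\}$. Always $\omega\ge1$.

### 1.3. New results

A *kernel* is an $n\times n$ matrix $\kappa$ over $W^{-1,p'}$ supported in $[0,\infty)$. Put $K=\hat\kappa$. We call $\kappa$ *regular* if:

1. On $(0,\infty)$ it is a function $k$ of locally bounded variation, with $k(\infty)=0$ and $\int_1^\infty x\,\|dk(x)\|<\infty$.
2. There are $C,r_0>0$ such that, for $0<r\le r_0$ and all row vectors $v$,
$$r\operatorname{Var}_{(r,2r)}(vk)\le C\Big(\int_r^{2r}|vk|\,dx+|vK(1/r)|\Big).\tag{R}$$

Condition (R) only limits oscillation and requires no invertibility. It holds for $V\delta_0$ with any matrix $V$, and for the monotone kernels of Corollary B. It also holds if, near $0$, the entries of $k$ are finite linear combinations of functions $x^z(\log x)^N$, with $z\in\mathbb C$ and $N\in\mathbb N_0$. Indeed, these entries lie in a finite-dimensional dilation-invariant space, on which the $BV(1,2)$ and $L^1(1,2)$ norms are equivalent.

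We call $\Phi$ *tame* if $\mu=\kappa*\nu$, where $\kappa$ is regular and
$$\nu\text{ is an }n\times d\text{ finite measure on }\mathbb R,\quad\operatorname{supp}\nu^o\subset[0,\infty),\quad\det\nu^o(\{0\})\ne0.\tag{1.1}$$
The hypothesis of the main theorem of [EK] is the case $\kappa=\delta_0\mathrm{Id}$.

**Theorem A.** *Let $1<p<\infty$ and let $\Phi$ be tame. The following are equivalent.*

* **(G)** *$G$ generates a $C_0$-semigroup.*
* **(K)** *For some $\omega$ and $C$, $\ \mathbb C_\omega\subset\rho(G)$ and $\|R(\lambda,G)\|\le C/\operatorname{Re}\lambda$ on $\mathbb C_\omega$.*
* **(L)** *For some $\omega$, $C$ and $0<\varepsilon<\min(1/p,1/p')$, the matrix $\Delta$ is invertible on $\mathbb C_\omega$ and*
$$\|\Delta(\lambda)^{-1}\Delta(z)\|\le C\max\Big\{\Big|\frac\lambda z\Big|^{\frac1p-\varepsilon},\Big|\frac z\lambda\Big|^{\frac1{p'}-\varepsilon}\Big\},\qquad\lambda,z\in\mathbb C_\omega .$$

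*For arbitrary $\Phi$, (K) implies this inequality for real $\lambda,z\ge\omega$.*

The last assertion gives $\|\Delta(\sigma)^{-1}\|=O(\sigma^{1/p-\varepsilon})$ for every generator. This improves the necessary condition [EK, Thm. 2.12] by a power of $\sigma$.

**Corollary B.** *Let $1<p<\infty$ and $\mu=\operatorname{diag}(\kappa_i)*\nu$, with $\nu$ as in (1.1). Suppose $\kappa_i=b_i\delta_0+k_i\,dx\neq0$, where $b_i\ge0$ and $k_i\ge0$ is nonincreasing and integrable on $(0,\infty)$. Then $G$ is a generator if and only if, for some $C$ and $\gamma<1/p$,*
$$\kappa_i([0,R])\le C(R/r)^\gamma\kappa_i([0,r])\qquad(0<r\le R\le1,\ 1\le i\le n).$$

**Corollary C.** *Let $1\le p<\infty$. Suppose each row $\Phi_i$ is of one of two types.*

* *It is a finite measure. Put $\gamma_i=0$ and $V_{ij}=\mu_{ij}(\{0\})$ for $j\le n$.*
* *$\Phi_if=\sum_{j\le n}\int_{I_j}x^{\gamma_i-1}a_{ij}(x)f_j(x)\,dx$, where $0<\gamma_i<1$ and the $a_{ij}$ have bounded variation and bounded support. Put $V_{ij}=a_{ij}(0+)$.*

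*If $\det V\ne0$, then $G$ is a generator if and only if $p\max_i\gamma_i<1$.*

The theorem of [EK] is the case in which all $\gamma_i$ vanish. In every other case $\det\mathcal R_0=0$. Moreover, by Corollary B, the condition $\int_0^{e^{-2}}f(x)\,dx/(x\log^2x)=0$ gives a generator for all $1<p<\infty$, although $\mathcal R_0=0$.

For $p=1$ and $p=2$ no tameness is needed.

**Theorem D.** *(i) Let $p=2$, let $\Phi$ be arbitrary, and put $M=\mathcal F\mu$. Then $G$ is a generator if and only if, for some $\omega$, the matrix $\Delta$ is invertible on $\mathbb C_\omega$ and*
$$\sup_{\lambda\in\mathbb C_\omega}\int_{\mathbb R}\frac{\|\Delta(\lambda)^{-1}M(\eta)\|^2}{|\lambda-i\eta|^2}\,d\eta<\infty,\tag{1.2}$$
$$\sup_J\frac1{|J|^2}\int_J\int_J\|\Delta(\omega+i\xi)^{-1}\Delta(\omega+i\eta)\|^2\,d\xi\,d\eta<\infty,\tag{1.3}$$
*where $J$ runs over the bounded intervals.*

*(ii) Let $p=1$ and let $\mu$ be a finite measure with columns $\mu_j$. Then $G$ is a generator if and only if $D(G)$ is dense and there are $\omega$ and $\mathbb C^n$-valued measures $\pi_{j,s}$ on $[0,\infty)$, for $j\le d$ and $s\in I_j$, such that $\Delta$ is invertible on $(\omega,\infty)$ and*
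$$\int_{[s,\infty)}e^{-\lambda(x-s)}d\mu_j(x)=\Delta(\lambda)\hat\pi_{j,s}(\lambda)\quad(\lambda>\omega),\qquad\sup_{j,s}\int e^{-\omega t}d|\pi_{j,s}|<\infty .$$

For compact graphs, (i) is a result of the type proved in [G, GL]. Its new content is the inclusion of half-lines.

The next theorem identifies what the condition of [EK] characterizes.

**Theorem E.** *Let $1\le p<\infty$ and let $\mu$ be a finite measure. Consider the set of $B\in\mathcal L(X,\mathbb C^n)$ for which $\Phi+B$ defines a generator. It is the whole space if $\det\mathcal R_0\ne0$, and it is meagre if $\det\mathcal R_0=0$.*

For $p\ne1,2$ and non-tame $\Phi$, our only exact criterion is the implicit one in Lemma 2.1. The following result explains why.

**Proposition F.** *Let $1<p<\infty$ and $X=L^p(0,1)$. Let $\kappa=\delta_0$, or $\kappa=x^{\gamma-1}1_{(0,1/4)}$ with $0<\gamma<1/p$. Let $\tau$ be a distribution supported in $[1/2,3/4]$ with $\mathcal F\tau$ bounded, and suppose $\mu=\kappa*(\delta_0-\tau)\in W^{-1,p'}$. Then (L) holds, and $G$ is a generator if and only if $\mathcal F\tau$ is a Fourier multiplier of $L^p(\mathbb R)$.*

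*If $p<2$ and $1/2<\gamma<1/p$, then $\mu\in L^2(0,1)$ for every such $\tau$. Hence tameness cannot be omitted from Theorem A, even for measures.*

## 2. A general criterion

Let $Lf=(f_j(0))_{j\le n}$ and let $A=-d/dx$ on $\ker L$. It generates the right shift semigroup $S(t)$. With $e_\lambda=e^{-\lambda x}1_{x>0}$ and $f$ extended by zero, $R(\lambda,A)f=(e_\lambda*f)|_I$.

For $v\in\mathbb C^n$ put $E_\lambda v=(e_\lambda v,0)|_I$. For $\operatorname{Re}\lambda>0$ these are all the solutions in $X$ of $\lambda f+f'=0$. Hence $\lambda\in\rho(G)$ if and only if $\Delta(\lambda)=\Phi E_\lambda$ is invertible, and then
$$R(\lambda,G)=R(\lambda,A)-E_\lambda\Theta(\lambda),\qquad\Theta(\lambda):=\Delta(\lambda)^{-1}\Phi R(\lambda,A).\tag{2.1}$$
From $(\lambda-z)e_\lambda*e_z=e_z-e_\lambda$ we get
$$(\lambda-z)\Theta(\lambda)E_z=\Delta(\lambda)^{-1}\Delta(z)-\mathrm{Id}.\tag{2.2}$$
If $F$ is supported in $(-\infty,0]$, then
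$$(e_\lambda*F)(x)=e^{-\lambda x}\int_0^\infty e^{-\lambda t}F(-t)\,dt\qquad(x\ge0).\tag{2.3}$$
Consequently, for every $F\in L^p(\mathbb R)^d$,
$$\Delta(\lambda)^{-1}\langle\mu,e_\lambda*F\rangle=\Theta(\lambda)(F|_I)+\int_0^\infty e^{-\lambda t}F^o(-t)\,dt.\tag{2.4}$$
On $\mathbb C_1$ we have $\|E_\lambda v\|\asymp(\operatorname{Re}\lambda)^{-1/p}|v|$. So (K) implies, for $\lambda,z\in\mathbb C_\omega$,
$$\|\Theta(\lambda)\|\le\frac C{(\operatorname{Re}\lambda)^{1/p'}},\qquad\|\Delta(\lambda)^{-1}\Delta(z)\|\le C+\frac{C|\lambda-z|}{(\operatorname{Re}\lambda)^{1/p'}(\operatorname{Re}z)^{1/p}}.\tag{2.5}$$

Let $L^p_\omega$ be the space of functions $u:(0,\infty)\to\mathbb C^n$ with finite norm $\|e^{-\omega t}u\|_p$.

**Lemma 2.1.** *Let $1\le p<\infty$. Then $G$ is a generator if and only if, for some $\omega$ and $C$, the matrix $\Delta$ is invertible on $\mathbb C_\omega$ and*
$$\Theta(\lambda)f=\hat u_f(\lambda)\quad(\operatorname{Re}\lambda>\omega),\qquad\|u_f\|_{L^p_\omega}\le C\|f\|,$$
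*for all $f$ in a dense subspace of $X$, equivalently for all $f\in X$.*

*Proof.* Suppose the condition holds. Extend $u_f$ by zero and put
$$T(t)f=S(t)f-(u_f(t-\cdot),0)|_I .$$
This family is strongly continuous and exponentially bounded. By (2.1) its Laplace transform is $R(\lambda,G)$. It is therefore a $C_0$-semigroup with generator $G$ [ABHN, Thm. 3.1.7].

Conversely, let $G$ generate $T(t)$. For $f\in D(G)$ put $u_f(t)=-LT(t)f$. Then $\hat u_f=\Theta f$ by (2.1). Let $t_0=\min(1,\ell_1,\dots,\ell_n)$. The transport equation gives $(T(t)f)^o(x)=-u_f(t-x)$ for $0<x<t_0\le t$. Thus $\|u_f\|_{L^p(t-t_0,t)}\le C\|T(t)f\|$. Sum over $t\in t_0\mathbb N$, with $\omega$ larger than the growth bound. ∎

Call a kernel *admissible* if, for some $\omega$ and $C$, the matrix $K$ is invertible on $\mathbb C_\omega$ and
$$K(\lambda)^{-1}\langle\kappa,e_\lambda*F\rangle=\hat u(\lambda),\qquad\|u\|_{L^p_\omega}\le C\|F\|_p,\tag{2.6}$$
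for all $F\in C_c^\infty(0,\infty)^n$. By density and (2.3), this then holds for all $F\in L^p(\mathbb R)^n$. The kernel $\delta_0\mathrm{Id}$ is trivially admissible.

**Lemma 2.2.** *Let $1\le p<\infty$. If $\mu=\kappa*\nu$, with $\kappa$ admissible and $\nu$ as in (1.1), then $G$ is a generator.*

*Proof.* As $\omega\to\infty$, $e^{-\omega x}\nu^o\to\nu^o(\{0\})\delta_0$ in total variation. For large $\omega$, a Neumann series gives a convolution inverse which is a finite measure on $[0,\infty)$. Thus $(\widehat{\nu^o})^{\pm1}$ are bounded on $\mathbb C_\omega$, and the corresponding convolutions are bounded on $L^p_\omega$.

Now $\Delta=K\widehat{\nu^o}$ and $\Phi R(\lambda,A)f=\langle\kappa,e_\lambda*F\rangle$, where $F(x)=\int d\nu(y)f(x+y)$ satisfies $\|F\|_p\le C\|f\|$. Apply (2.6) and Lemma 2.1. ∎

## 3. Proof of Theorem A

In this section $1<p<\infty$ and $\sigma_j=2^j\omega$ for $j\ge0$. Fix an even $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. The implication (G)⇒(K) is part of the Hille–Yosida theorem.

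### 3.1. The estimate on the real axis, for arbitrary $\Phi$

Assume (K). Since $\sum_j\sigma_j^{1/p}e^{-\sigma_jx}\le Cx^{-1/p}$, Hölder's inequality gives
$$\Big|\sum_j\sigma_j^{1/p}e^{-\sigma_jx}v_j\Big|^p\le Cx^{-1/p'}\sum_j\sigma_j^{1/p}e^{-\sigma_jx}|v_j|^p .$$
Integrating, we get $\|\sum_j\sigma_j^{1/p}E_{\sigma_j}v_j\|\le C\|(v_j)\|_{\ell^p}$.

Fix a row vector $v$ and put $d_j=|v\Delta(\sigma_j)|$. By (2.5), the functional $v\Delta(\sigma_l)\Theta(\sigma_l)$ has norm at most $Cd_l\sigma_l^{-1/p'}$. Apply it to the sums above. By (2.2) and duality,
$$\sum_j\big(w_{lj}|v\Delta(\sigma_j)-v\Delta(\sigma_l)|\big)^{p'}\le Cd_l^{p'},\qquad w_{lj}=\frac{\sigma_j^{1/p}\sigma_l^{1/p'}}{\sigma_j+\sigma_l}.$$
Since $\sum_jw_{lj}^{p'}\le C$, it follows that
$$\sum_{j\le l}(2^{j/p}d_j)^{p'}\le C(2^{l/p}d_l)^{p'},\qquad\sum_{j\ge l}(2^{-j/p'}d_j)^{p'}\le C(2^{-l/p'}d_l)^{p'}.$$

Such inequalities improve themselves, as in Datko's theorem. If $a_j\ge0$ and $s_l=\sum_{j\le l}a_j\le Ca_l$ for all $l$, then $s_{l-1}\le(1-1/C)s_l$. Hence $a_j\le C(1-1/C)^{l-j}a_l$ for $j\le l$. The same argument applies to tails. So, for some $\varepsilon>0$ independent of $v$,
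$$d_j\le C2^{(l-j)(1/p-\varepsilon)}d_l\quad(j\le l),\qquad d_j\le C2^{(j-l)(1/p'-\varepsilon)}d_l\quad(j\ge l).$$
As $v$ is arbitrary, these are bounds for $\|\Delta(\sigma_l)^{-1}\Delta(\sigma_j)\|$. By (2.5), changing either real argument by a factor of at most $2$ costs only a constant. This proves the last assertion of Theorem A.

### 3.2. Estimates for regular kernels

From now on $\Phi$ is tame. For large $\omega\ge1/r_0$ we have $\Delta=K\widehat{\nu^o}$ with $(\widehat{\nu^o})^{\pm1}$ bounded on $\mathbb C_\omega$. So (L), its real version, and the second bound in (2.5) each hold for $\Delta$ exactly when they hold for $K$. Put
$$\alpha=\tfrac1p-\varepsilon,\qquad a=\tfrac1{p'}+\tfrac\varepsilon2<1-\alpha,\qquad K_\sigma(z)=K(\sigma)^{-1}K(\sigma z).$$

**Lemma 3.1.** *Assume (K) or (L). Uniformly in $\sigma\ge\omega$,*
$$\|K(\sigma)^{-1}k(x)\|\le\int_{[x,\infty)}\|K(\sigma)^{-1}dk\|\le C\sigma^\alpha x^{\alpha-1}\qquad\big(x\ge\tfrac1{2\sigma}\big).\tag{3.1}$$
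*Moreover, for $\operatorname{Re}z>0$,*
$$zK_\sigma(z)=H_\sigma(z)+\int_{[1,\infty)}e^{-zy}d\theta_\sigma(y),\qquad\int y^a\|d\theta_\sigma\|\le C,\tag{3.2}$$
*where the $H_\sigma$ are entire and uniformly bounded on compact sets.*

*Proof.* Under either assumption, $K$ satisfies (L) on the real axis, and $\|K_\sigma(1+i\xi)\|\le C(1+|\xi|)$.

Let $\kappa_\sigma$ be the kernel with Laplace transform $K_\sigma$. Its density on $(0,\infty)$ is $k_\sigma(y)=\sigma^{-1}K(\sigma)^{-1}k(y/\sigma)$. Fourier inversion on $\operatorname{Re}z=1$ gives
$$\|\langle\kappa_\sigma,\zeta\rangle\|\le C\|\zeta\|_{C^3}\qquad(\zeta\in C_c^\infty(-2,2)).\tag{3.3}$$

For a unit row vector $v$, apply (R) to $vK(\sigma)^{-1}$ with $r=1/\sigma$. This gives
$$\operatorname{Var}_{(1,2)}(vk_\sigma)\le C(\|vk_\sigma\|_{L^1(1,2)}+1).$$
The embedding $BV(1,2)\subset L^1(1,2)$ is compact. Ehrling's lemma and (3.3) therefore give $\|vk_\sigma\|_{L^1(1,2)}\le\eta\operatorname{Var}_{(1,2)}(vk_\sigma)+C_\eta$ for every $\eta>0$. Absorbing the variation and rescaling, we obtain
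$$\int_{(r,2r)}\|K(1/r)^{-1}dk\|\le C/r\qquad(r\le1/\omega).$$

For $1/(3\sigma)\le r\le1/\omega$, the real version of (L) now yields $\int_{(r,2r)}\|K(\sigma)^{-1}dk\|\le C\sigma^\alpha r^{\alpha-1}$. Sum this over $r=(3/2)^{N-1}x\le1/\omega$, $N\ge0$. That bounds the part of the integral in (3.1) over $[x,1/\omega]$. With $y=\max(x,1/\omega)$, the rest is at most
$$\|K(\sigma)^{-1}\|\int_{[y,\infty)}\|dk\|\le C\sigma^\alpha/y\le C\sigma^\alpha x^{\alpha-1}.$$
The first inequality in (3.1) holds because $k(\infty)=0$.

Finally, take $H_\sigma(z)=z\langle\kappa_\sigma,\chi e^{-zy}\rangle$ and $d\theta_\sigma=d((1-\chi)k_\sigma)$, and integrate by parts. The bound on $H_\sigma$ follows from (3.3). By (3.1), $\int_{[R,\infty)}\|d\theta_\sigma\|\le CR^{\alpha-1}$ for $R\ge1$. Since $a<1-\alpha$, this proves (3.2). ∎

### 3.3. (K) implies (L)

Let $\lambda\in\mathbb C_\omega$, $\sigma=|\lambda|$, $z=\lambda/\sigma$ and $0<\eta\le1$. By (3.2),
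$$\|K_\sigma(z)\|\le C,\qquad\|K_\sigma(z+\eta)-K_\sigma(z)\|\le C\eta^a .$$
By (2.5), $\|K_\sigma(z+\eta)^{-1}\|\le C\eta^{-1/p'}$. Since $a>1/p'$, a Neumann series with a fixed small $\eta$ gives $\|K_\sigma(z)^{-1}\|\le C$.

Thus $K(|\lambda|)^{-1}K(\lambda)$ and its inverse are bounded on $\mathbb C_\omega$. Together with §3.1, this proves (L).

### 3.4. (L) implies (G)

We need a uniform form of Wiener's lemma, proved by his localization argument. Let $\mathcal A_s$ be the unital Banach algebra of Fourier transforms of matrix measures $\theta$ on $\mathbb R$, with norm $\int(1+|y|)^s\|d\theta\|$.

**Lemma 3.2.** *Let $0<\delta<a\le1$ and $\psi\in C_c^\infty(\mathbb R)$. If $\|Q\|_{\mathcal A_a}\le C_0$ and $\|Q(\xi)^{-1}\|\le C_0$ on $\operatorname{supp}\psi$, then $\|\psi Q^{-1}\|_{\mathcal A_\delta}\le C(C_0,a,\delta,\psi)$.*

*Proof.* Fix $\xi_0\in\operatorname{supp}\psi$. Translations are isometric, so assume $\xi_0=0$. Write $Q=\mathcal F\theta$ and $\chi=\mathcal F\rho$. For $0<\eta\le1$, the function $Q_\eta(\xi)=\chi(\xi/\eta)(Q(\xi)-Q(0))$ is the Fourier transform of
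$$t\mapsto\int\eta\,[\rho(\eta(t-y))-\rho(\eta t)]\,d\theta(y).$$
We have $\int(1+|t|)^\delta|\rho(t-s)-\rho(t)|\,dt\le C|s|^a$ and $(1+|t|)^\delta\le\eta^{-\delta}(1+\eta|t|)^\delta$. Hence $\|Q_\eta\|_{\mathcal A_\delta}\le C\eta^{a-\delta}$.

For a small $\eta$ independent of $\xi_0$, the element $Q(0)+Q_\eta$ therefore has an inverse in $\mathcal A_\delta$ of norm at most $2C_0$. This inverse equals $Q^{-1}$ on $[-\eta,\eta]$. A partition of unity finishes the proof. ∎

Assume (L). By Lemma 2.2 it suffices to show that $\kappa$ is admissible. Put
$$\delta=\varepsilon/2,\qquad\psi(t)=\chi(t)-\chi(2t),\qquad\|h\|_{l,r}=\|(1+\sigma_l|t|)^\delta h\|_{L^r(\mathbb R)}.$$
The weights are submultiplicative, so Young's convolution inequalities hold for these norms.

**Step 1: frequency pieces of $K^{-1}$.** Let $\psi_0=\chi$ and $\psi_j=\psi$ for $j\ge1$. Then $\sum_j\psi_j(\xi/\sigma_j)=1$. With $z=2^{-j}+i\xi$, define $b_j$ and $\tilde b_j$ by
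$$\mathcal Fb_j(\sigma_j\xi)=\psi_j(\xi)K_{\sigma_j}(z)^{-1},\qquad\mathcal F\tilde b_j(\sigma_j\xi)=\psi_j(\xi)\big(zK_{\sigma_j}(z)\big)^{-1}.$$
By (3.2), the functions $\chi(\xi/2)H_{\sigma_j}(z)+\int e^{-zy}d\theta_{\sigma_j}(y)$ are bounded in $\mathcal A_a$. They equal $zK_{\sigma_j}(z)$ on $\operatorname{supp}\psi_j$. There $1/2\le|z|\le3$, so their inverses are bounded by (L).

Lemma 3.2 now bounds $\tilde b_j$. Multiplying by $z\chi(\xi/2)$, which is a bounded family in the Schwartz space, bounds $b_j$. After scaling,
$$\|\tilde b_j\|_{j,1}+\|b_j\|_{j,1}+\sigma_j^{-1/p'}\|b_j\|_{j,p}\le C.\tag{3.4}$$

**Step 2: time pieces of the data.** On $(0,\infty)$ put $\phi_0(t)=1-\chi(\sigma_1t)$ and $\phi_l(t)=\psi(\sigma_lt)$ for $l\ge1$, and extend these functions by zero. They sum to $1$ on $(0,\infty)$. Their supports lie in $J_0=[1/(2\sigma_0),\infty)$ and $J_l=[1/(2\sigma_l),2/\sigma_l]$.

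Let $F\in C_c^\infty(0,\infty)^n$. Then $\langle\kappa,e_\lambda*F\rangle=\hat g(\lambda)$, where
$$g(t)=\int_0^\infty k(t+s)F(s)\,ds\qquad(t\ge0).$$
The function $g$ and all its derivatives are bounded. Define $g_m$ in the same way from $F_m=\phi_mF$. Only finitely many $F_m$ are nonzero, and $\sum_m\|F_m\|_p^p\le C\|F\|_p^p$.

Put $h_{lm}=e^{-\omega t}\phi_lK(\sigma_l)^{-1}g_m$. We claim that
$$\|h_{lm}\|_{l,p}\le C2^{-\varepsilon|l-m|}\|F_m\|_p,\qquad\|h_{lm}'+\omega h_{lm}\|_{l,p}\le C\sigma_l\|F_m\|_p.\tag{3.5}$$
For $t\in J_l$, (3.1) and Hölder's inequality give
$$|K(\sigma_l)^{-1}g_m(t)|\le C\sigma_l^\alpha\|(t+\cdot)^{\alpha-1}\|_{L^{p'}(J_m)}\|F_m\|_p .$$
The $L^{p'}$ norm is at most $C\sigma_m^\varepsilon$ if $m\le l$, and at most $C\sigma_l^{1-\alpha}\sigma_m^{-1/p'}$ if $m>l$. In both cases
$$|K(\sigma_l)^{-1}g_m(t)|\le C\sigma_l^{1/p}2^{-\varepsilon|l-m|}\|F_m\|_p .$$
Since $\|e^{-\omega t}1_{J_l}\|_{l,p}\le C\sigma_l^{-1/p}$, this proves the first bound in (3.5). Since $|\phi_l'|\le C\sigma_l$, it also controls the term containing $\phi_l'$ in the second.

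For the remaining term, write $g_m'(t)=\int_{(t,\infty)}dk(x)F_m(x-t)$. Minkowski's inequality and (3.1) give $\|K(\sigma_l)^{-1}g_m'\|_{L^p(J_l)}\le C\sigma_l\|F_m\|_p$. The factor $(1+\sigma_lt)^\delta e^{-\omega t}$ is uniformly bounded on $J_l$. This proves (3.5).

**Step 3: inverting $K$ on one piece.** On $\mathbb C_\omega$ we have $K(\lambda)^{-1}=O(|\lambda|)$ by (L). Integration by parts then gives, for fixed $l$ and $m$,
$$K(\lambda)^{-1}\widehat{\phi_lg_m}(\lambda)=O\big(|\lambda|^{-2}e^{-\operatorname{Re}\lambda/(2\sigma_l)}\big).$$
So this function is the Laplace transform of a function $e^{\omega t}u_{lm}$ that vanishes for $t<1/(2\sigma_l)$.

We have $\mathcal Fu_{lm}(\xi)=K(\omega+i\xi)^{-1}K(\sigma_l)\mathcal Fh_{lm}(\xi)$. Put $D_{jl}=K(\sigma_j)^{-1}K(\sigma_l)$. Then $u_{lm}=\sum_ju_{lmj}$, where
$$u_{lmj}=b_j*D_{jl}h_{lm}=\sigma_j^{-1}\,\tilde b_j*D_{jl}(h_{lm}'+\omega h_{lm}).$$

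If $j\ge l$, then $\|D_{jl}\|\le C2^{\alpha(j-l)}$. The two expressions, with (3.4) and (3.5), give
$$\begin{aligned}\|u_{lmj}\|_{l,p}&\le C2^{\alpha(j-l)}\min\{2^{-\varepsilon|l-m|},2^{l-j}\}\|F_m\|_p\\&\le C2^{-\varepsilon(j-l)}2^{-\varepsilon|l-m|/p'}\|F_m\|_p .\end{aligned}$$
Here we used $\min(s,t)\le s^{1/p'}t^{1/p}$.

If $j<l$, then $l\ge1$, and
$$\|b_j\|_{l,p}\le C2^{\delta(l-j)}\sigma_j^{1/p'},\quad\|D_{jl}\|\le C2^{(1/p'-\varepsilon)(l-j)},\quad\|h_{lm}\|_{l,1}\le C\sigma_l^{-1/p'}\|h_{lm}\|_{l,p}.$$
Hence $\|u_{lmj}\|_{l,p}\le C2^{-\varepsilon(l-j)/2}2^{-\varepsilon|l-m|}\|F_m\|_p$.

Summing over $j$ gives $\|u_{lm}\|_{l,p}\le C2^{-\varepsilon|l-m|/p'}\|F_m\|_p$.

**Step 4: summation.** Put $u_l=\sum_mu_{lm}$. Young's inequality for sequences gives $\sum_l\|u_l\|_{l,p}^p\le C\|F\|_p^p$. Since $u_l(t)=0$ for $\sigma_lt<1/2$, Hölder's inequality gives
$$\Big(\sum_l|u_l(t)|\Big)^p\le\Big(\sum_{l:\ \sigma_lt\ge1/2}(1+\sigma_lt)^{-\delta p'}\Big)^{p/p'}\sum_l(1+\sigma_lt)^{\delta p}|u_l(t)|^p .$$
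The first factor is bounded uniformly in $t>0$. So $u=e^{\omega t}\sum_lu_l$ satisfies $\|u\|_{L^p_\omega}\le C\|F\|_p$. By dominated convergence, $\hat u=K^{-1}\hat g$. This is (2.6), and Theorem A is proved. ∎

## 4. Proofs of the corollaries

### Corollary B

Drop the index $i$. By monotonicity,
$$e^{-1}\kappa([0,r])\le K(1/r)\le2\kappa([0,r]),\qquad r\operatorname{Var}_{(r,2r)}k\le\kappa([0,r]).$$
Also $\int x\,|dk|=\int k\,dx<\infty$. So the diagonal kernel is regular, and the stated condition is equivalent to (L) on the real axis. It remains to deduce from this condition that $|K(\lambda)|\asymp K(|\lambda|)$ on $\mathbb C_1$.

Put $\sigma=|\lambda|$, $\Pi=-dk$, and
$$\varphi(\lambda)=\lambda K(\lambda)=b\lambda+\int(1-e^{-\lambda x})\,d\Pi(x).$$
For $\operatorname{Re}w\ge0$ we have $|1-e^{-w}|\le C(1-e^{-|w|})$. This gives $|\varphi(\lambda)|\le C\varphi(\sigma)$.

For the lower bound, the hypothesis provides an integer $N$ with $\varphi(N\sigma)\ge32\varphi(\sigma)$ for all $\sigma\ge1$. We use the following facts, valid for $|w|\le1$ and $|\zeta|\le1$:
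$$\operatorname{Re}\frac{1-e^{-w}}w\ge\frac14,\qquad\operatorname{Re}(1-\zeta)\ge\frac{|1-\zeta|^2}2,\qquad|1-\zeta^N-N(1-\zeta)|\le N^2\operatorname{Re}(1-\zeta).$$

If $\Pi((1/(N\sigma),1/\sigma])\ge\varphi(\sigma)$, the first two facts give $\operatorname{Re}\varphi(\lambda)\ge\varphi(\sigma)/(32N^2)$.

Otherwise $\Pi((1/(N\sigma),\infty))\le3\varphi(\sigma)$, because $\Pi((1/\sigma,\infty))\le2\varphi(\sigma)$. Put $b'=b+\int_{(0,1/(N\sigma)]}x\,d\Pi$. Then $\varphi(N\sigma)\le N\sigma b'+3\varphi(\sigma)$, and the first fact gives
$$|\varphi(N\lambda)|\ge\tfrac14N\sigma b'-6\varphi(\sigma)\ge\tfrac14\varphi(N\sigma)-7\varphi(\sigma)\ge\varphi(\sigma).$$
The third fact gives $|\varphi(N\lambda)-N\varphi(\lambda)|\le N^2\operatorname{Re}\varphi(\lambda)$. Hence $|\varphi(\lambda)|\ge\varphi(\sigma)/(2N^2)$. ∎

### Corollary C

For $0<\gamma<1$ and $r>0$ let
$$k(x)=x^{\gamma-1}e^{-x}1_{x>0},\qquad\pi_r(x)=\frac{\sin\pi\gamma}\pi\,\frac{r^\gamma}{x(x-r)^\gamma}\,1_{x>r}.$$
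This is the classical first-passage density of a stable subordinator. Euler's beta integral gives $\int\pi_r=1$ and
$$k\,1_{(r,\infty)}=k*(e^{-x}\pi_r).\tag{4.1}$$
Let $a$ have bounded variation and bounded support, and put $\tilde a=e^xa$. Integrating (4.1) against $d\tilde a(r)$ gives
$$x^{\gamma-1}a(x)=k*\Big(a(0+)\delta_0+e^{-x}\int_{(0,\infty)}\pi_r\,d\tilde a(r)\Big).$$
Thus $\mu=\operatorname{diag}(\kappa_i)*\nu$ with $\nu^o(\{0\})=V$. Here $\kappa_i=\delta_0$ if $\gamma_i=0$, and $\kappa_i=x^{\gamma_i-1}e^{-x}$ otherwise. Since $\kappa_i([0,r])\asymp r^{\gamma_i}$ for $r\le1$, Corollary B settles the case $p>1$.

For $p=1$, (4.1) shows that $k$ satisfies (2.6) with $u(t)=\int e^{-t-s}\pi_s(t+s)F(s)\,ds$, and $\|u\|_1\le\|F\|_1$. So Lemma 2.2 applies. ∎

## 5. Proof of Theorem D

### Part (i)

For $F\in L^2(\mathbb R)^d$, Plancherel's theorem gives
$$\langle\mu,e_\lambda*F\rangle=\frac1{2\pi}\int\frac{M(\eta)\,\mathcal F\check F(\eta)}{\lambda-i\eta}\,d\eta.\tag{5.1}$$
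By (2.4), condition (1.2) therefore says exactly that $\Theta$ is bounded on $\mathbb C_\omega$. Write $\Delta_\omega(\xi)=\Delta(\omega+i\xi)$.

*Necessity.* Take $\omega$ larger than its values in (K) and Lemma 2.1. Then (1.2) follows from (2.5).

For an interval $J$ with centre $\xi_J$ put $z=\omega+|J|+i\xi_J$. Lemma 2.1 and Plancherel's theorem give $\int\|\Theta(\omega+i\xi)E_z\|^2d\xi\le C/|J|$. By (2.2),
$$\int_J\|\Delta_\omega(\xi)^{-1}\Delta(z)\|^2d\xi\le C|J|.\tag{5.2}$$

Next take $F=(e^{-\omega x}\check w,0)$ with $w\in C_c^\infty(\mathbb R)^n$. By (2.4) and (2.5),
$$|\Delta(z)^{-1}\langle\mu,e_z*F\rangle|\le C|J|^{-1/2}\|w\|_2 .$$
Also $\langle\mu,e_z*F\rangle=\langle e^{-\omega x}\mu^o,e_{z-\omega}*\check w\rangle$. Apply (5.1) to $e^{-\omega x}\mu^o$, whose Fourier transform is $\Delta_\omega$. By duality,
$$\int_J\|\Delta(z)^{-1}\Delta_\omega(\eta)\|^2d\eta\le C|J|.\tag{5.3}$$
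Multiplying (5.2) and (5.3) gives (1.3).

*Sufficiency.* We use the theorem of Treil and Volberg [TV]. It states that the Hilbert transform is bounded on $L^2(\mathbb R,W)$, for a matrix weight $W$, if the interval averages satisfy $\sup_J\|\langle W\rangle_J^{1/2}\langle W^{-1}\rangle_J^{1/2}\|<\infty$.

Take $W=(\Delta_\omega\Delta_\omega^*)^{-1}$. The double average in (1.3), taken with the Hilbert–Schmidt norm, equals $\operatorname{tr}(\langle W\rangle_J\langle W^{-1}\rangle_J)$. So the theorem applies, and for $h\in L^2(\mathbb R)^n$,
$$\|\Delta_\omega^{-1}\mathcal F(1_{t>0}h)\|_2\le C\|\Delta_\omega^{-1}\mathcal Fh\|_2.\tag{5.4}$$

Let $f$ be smooth with compact support in the open edges, and put $h=e^{-\omega|t|}(\mu*\check f)$. Then $\mathcal Fh=P*(M\mathcal F\check f)$, where $P(\xi)=\omega/(\pi(\omega^2+\xi^2))$. Cauchy–Schwarz and (1.2) give
$$|\Delta_\omega^{-1}\mathcal Fh|^2\le C\,P*|\mathcal F\check f|^2 .$$
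So the right side of (5.4) is at most $C\|f\|$. The function on the left is $\Theta(\omega+i\xi)f$.

Thus the bounded holomorphic function $\Theta(\cdot)f$ has $L^2$ boundary values. It therefore lies in the Hardy space $H^2$ of the half-plane, with norm at most $C\|f\|$. The Paley–Wiener theorem and Lemma 2.1 complete the proof. ∎

### Part (ii)

Put $h_{j,s}(\lambda)=\int_{[s,\infty)}e^{-\lambda(x-s)}d\mu_j(x)$, which is left-continuous in $s$. By Fubini's theorem,
$$\Theta(\lambda)f=\sum_j\int_{I_j}\Delta(\lambda)^{-1}h_{j,s}(\lambda)f_j(s)\,ds.\tag{5.5}$$

If $G$ is a generator, its domain is dense. Apply Lemma 2.1 to the function whose only nonzero component is $f_j=\eta^{-1}1_{(s-\eta,s)}$. As $\eta\to0$, the measures $e^{-\omega t}u_f\,dt$ stay bounded. By (5.5), any weak\* limit point is a measure $e^{-\omega t}\pi_{j,s}$ with the required properties.

Conversely, given the $\pi_{j,s}$, we have for $\lambda>\omega$ and $N\ge0$
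$$\|\partial_\lambda^N(E_\lambda\hat\pi_{j,s}(\lambda))\|_1\le C\int\!\!\int_0^\infty(x+t)^Ne^{-\lambda(x+t)}dx\,d|\pi_{j,s}|(t)\le\frac{C\,N!}{(\lambda-\omega)^{N+1}},$$
with $C$ independent of $N,j,s$. By (2.1) and (5.5), the densely defined operator $G$ satisfies the Hille–Yosida estimates. ∎

## 6. Proofs of Theorem E and Proposition F

### Theorem E

The operator $\Phi+B$ corresponds to $\mu_B=\mu+h\,dx$ with $h\in L^{p'}$. Its characteristic matrix is $\Delta_B(\lambda)=\Delta(\lambda)+BE_\lambda$. As $\omega\to\infty$, $e^{-\omega x}\mu_B^o\to\mu^o(\{0\})\delta_0$ in total variation.

Suppose $\det\mathcal R_0\ne0$. Then convolution with $\mu_B^o$ is invertible on $L^p_\omega$ for large $\omega$. Moreover, $(\Phi+B)R(\lambda,A)f$ is the Laplace transform of $(\mu_B*\check f)|_{t>0}$. This function lies in $L^p+L^\infty\subset L^p_\omega$, with norm at most $C\|f\|$. So Lemma 2.1 applies.

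Now suppose $\det\mathcal R_0=0$. By (2.5), every $B$ giving a generator lies in one of the closed sets
$$Z_N=\{B:\ N|\lambda|\,|\Delta_B(\lambda)v|\ge|v|\ \text{ for all }v\in\mathbb C^n,\ \lambda\in\mathbb C_N\},\qquad N\in\mathbb N .$$
Assume that some $Z_N$ contains a ball with centre $B_0$ and radius $\eta$. For $\operatorname{Re}\lambda=N$ and $|v|=1$ we have $\|E_\lambda v\|\ge c_N>0$. The Hahn–Banach theorem gives a rank-one $B$ with
$$BE_\lambda v=-\Delta_{B_0}(\lambda)v,\qquad\|B\|\le|\Delta_{B_0}(\lambda)v|/c_N .$$
Since $B_0+B\notin Z_N$, it follows that $|\Delta_{B_0}(\lambda)v|\ge c_N\eta$.

Thus $\Delta_{B_0}^{-1}$ is bounded on $\operatorname{Re}\lambda=N$, and it is $O(|\lambda|)$ on $\mathbb C_N$. By the Phragmén–Lindelöf principle it is bounded on $\mathbb C_N$. This is impossible, because $\Delta_{B_0}(\sigma)$ tends to the singular matrix $\mu^o(\{0\})$ as $\sigma\to\infty$. So every $Z_N$ is nowhere dense. ∎

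### Proposition F

By §§3–4, $K$ satisfies (L) and $\kappa$ is admissible.

Choose $\zeta\in C_c^\infty(1/4,1)$ equal to $1$ near $[1/2,3/4]$. On any $L^r$, the convolution norm of $e^{-\sigma x}\tau$ is at most $\|\mathcal F(\zeta e^{-\sigma x})\|_1$ times that of $\tau$. This factor tends to $0$ as $\sigma\to\infty$. Taking $r=2$ gives $|\hat\tau|\le1/2$ on some $\mathbb C_\omega$. Hence $\Delta=K(1-\hat\tau)$ satisfies (L).

For $f\in C_c^\infty(0,1)$ put $F(x)=\langle\tau,f(x+\cdot)\rangle$. Then
$$(1-\hat\tau(\lambda))\Theta(\lambda)f=K(\lambda)^{-1}\langle\kappa,e_\lambda*(f-F)\rangle.\tag{6.1}$$
If $\mathcal F\tau$ is an $L^p$ multiplier, then $\|F\|_p\le C\|f\|_p$, and convolution with $\delta_0-\tau$ is invertible on $L^p_\omega$ for large $\omega$. By (2.6) and Lemma 2.1, $G$ is a generator.

Conversely, let $G$ be a generator and let $f\in C_c^\infty(1/4,1/2)$. Then $F$ is supported in $(-1/2,0)$. Let $u$ be the function that (2.6) associates with $f$. By (2.3) and (6.1),
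$$u_f-\tau*u_f=u-\check F .$$
On $(0,1/2)$ the term $\tau*u_f$ vanishes, so $\|F\|_p\le C\|f\|_p$. Since $\tau$ has compact support, translation invariance and a partition of unity extend this bound to all $f\in C_c^\infty(\mathbb R)$. So $\mathcal F\tau$ is an $L^p$ multiplier.

Finally, let $p<2$ and $1/2<\gamma<1/p$. Then $\kappa\in L^2$, and hence $\mu\in L^2(0,1)$. With Rudin–Shapiro signs, the measures $N^{-1/2}\sum_{j<N}\pm\delta_{1/2+j/(4N)}$ have uniformly bounded Fourier transforms. Their convolution norms on $L^p$ are at least $N^{1/p-1/2}$. By the closed graph theorem, there is a $\tau$ as in the statement for which $\mathcal F\tau$ is not an $L^p$ multiplier. ∎
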